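\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\declaretheorem{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}{\operatorname{step}}
\newcommand{\lag}{\operatorname{lag}}
\newcommand{\heading}[1]{\par\medskip\noindent{\bf #1\ }}

\begin{document}

\title{Fast leader election by finite automata\\ using a ratchet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How quickly can a connected network of identical finite automata single out one of its members? The nodes have no identifiers and know nothing about the network, and their memory does not grow with its size $n$ or its diameter $D$. For nodes that communicate by beeps, the best bound we know of is $O(D^2\log n)$ rounds. It is quadratic in $D$ because the contest between two candidates is decided by a random walk. In molecular self-assembly, slow random walks can be sped up by a ratchet that makes favourable fluctuations irreversible. We build a ratchet for leader election: it makes the first lead gained by a candidate permanent, and it needs only constant memory. The result is a finite-state beeping protocol that elects a leader on every connected graph in $O(D+\log n)$ rounds with high probability. The same ratchet gives a deterministic cellular automaton that elects a leader, and detects that it has done so, in $O(D)$ steps on every connected figure in any fixed dimension. This improves an $O(D\log D)$ bound from 2002. Both running times are optimal up to constant factors.
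\end{abstract}

\section{Introduction}

The cells of a tissue and the molecules of a crystal have no names, and each has no more memory in a large structure than in a small one. Yet many algorithms for such systems begin from one distinguished component: a seed, a root or a general. Producing that component from identical ones is the problem of \emph{leader election}. Information needs $D$ steps to cross a network of diameter $D$. This paper asks whether components with constant memory can elect a leader about that fast.

The question has been studied in two settings. In the \emph{beeping model}~\cite{CK}, nodes sit on an arbitrary graph, and in each round a node either beeps or listens for a beep from its neighbours. When memory may grow with the network, a sequence of papers~\cite{GH,FSW,DBB} brought the election time down to $O(D+\log n)$ rounds on $n$-node graphs. Constant-state protocols were given for complete graphs by Gilbert and Newport~\cite{GN}. In the related stone age model~\cite{EW}, Emek and Keren~\cite{EK} gave a self-stabilizing protocol whose number of states grows with a bound on $D$. Vacus and Ziccardi~\cite{VZ} found a single six-state beeping protocol that works on all graphs. It takes $O(D^2\log n)$ rounds with high probability, and $O(D\log n)$ rounds if it is tuned using an estimate of $D$. As far as we know, it has remained open whether the extra factor of about $D$ is a necessary price for having constant memory and no knowledge of the graph.

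In the second setting the nodes are the cells of a deterministic \emph{cellular automaton}, and they form a connected figure in $\Z^d$, possibly with holes. There are no coins, but the cells agree on the directions of the axes. Here leader election is also called the queen bee problem, and goes back to Smith~\cite{Smith}. After the algorithms of Beckers and Worsch~\cite{BW} and of Nichitiu, Mazoyer and R\'emila~\cite{NMR}, Stratmann and Worsch~\cite{SW} reached time $O(D\log D)$ in every dimension. We know of no algorithm that removes the logarithm.

Our approach resembles an idea from self-assembly. Chen, Doty, Holden, Thachuk, Woods and Yang~\cite{agitation} lengthen a line of molecules by letting a ``sword'' slide at random out of a ``scabbard''. Unaided, this random walk needs about $m^2$ moves to cover distance $m$. They speed it up with a \emph{ratchet}: molecules attach to the exposed blade, so that progress made by chance cannot be lost again. A \emph{hook} keeps the two parts from drifting apart. The protocol of~\cite{VZ} is slow for the same reason as the unaided sword, since the lead of one candidate over another is a random walk that has to travel a distance of order $D$. We add a ratchet, so that a lead of a single coin flip is never lost. We also need a hook, which keeps neighbouring nodes so close that a finite automaton can compare them. We take these two terms from~\cite{agitation}, but use none of its lemmas.

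The closest earlier algorithm is that of Casteigts, M\'etivier, Robson and Zemmari~\cite{CMRZ}, which was adapted to beeps in~\cite{DBB}. There, each node stores a prefix of an identifier and follows the lexicographically largest prefix that it sees. It deletes up to three letters at a time when it has followed the wrong one, and neighbouring words stay within a constant of each other. Our rule for updating words is a variant of theirs. Their nodes store whole words. Ours cannot, and yet they must be able to delete letters that they appended arbitrarily long ago. We solve this by storing the image of a word in a finite group, using the classical fact that free groups are residually finite~\cite{Schreier}. We also use two standard devices: slowly varying counters stored modulo~$3$ (see, for example,~\cite{IL}), and acknowledgements that flow back to a root~\cite{DS}.

\subsection{Results and future work}

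Our first result shows that constant memory costs only a constant factor in time.

\begin{restatable}{theorem}{thmbeep}\label{thm:beep}
There are a finite-state beeping protocol and a constant $C$ such that the following holds on every connected graph with $n$ nodes and diameter $D$. The set of leaders is never empty and never gains a member. For every $\epsilon\in(0,1)$, with probability at least $1-\epsilon$ it consists of a single node after $C\,(D+\log_2(n/\epsilon))$ rounds.
\end{restatable}

Thus the election takes $O(D+\log n)$ rounds, both in expectation and with probability $1-n^{-c}$ for any fixed $c$. Section~\ref{sec:beep} has the proof. As in~\cite{VZ}, the nodes do not learn when the election is over. This is unavoidable in anonymous networks of unknown size, even on rings~\cite{IR}. In a cellular automaton the winner can find out.

\begin{restatable}{theorem}{thmca}\label{thm:ca}
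For every dimension $d$ there is a deterministic cellular automaton such that, on every figure in $\Z^d$ of diameter $D$, exactly one cell is ever elected. It is elected within $38D+25$ steps, and all other cells have resigned by the time it is elected.
\end{restatable}

Section~\ref{sec:ca} has the proof. Appendix~\ref{app:lower} shows that neither term in the bound $O(D+\log n)$ can be dropped, and that Theorem~\ref{thm:ca} is optimal up to a constant factor for $d\ge2$.

Several questions remain. Our automata have a very large constant number of states, and the constant $C$ is large as well. How few states suffice for optimal time? Our protocols also assume a clean start, and we do not know how to make them self-stabilizing. Finally, it would be interesting to adapt the ratchet to population protocols on graphs, where nodes meet in random pairs and can never be sure that they have heard from every neighbour.

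\section{The network models}\label{sec:defs}

A network is a finite connected graph on a set $V$ of $n$ nodes. We write $\dist$ for distance in this graph, $D$ for the diameter, and $N[v]$ for the set consisting of $v$ and its neighbours. All nodes run the same automaton, start in the same state at time $0$, and are updated simultaneously. Step $t$ leads from time $t-1$ to time $t$. The automaton does not depend on the network.

A \emph{finite-state beeping protocol} has a finite set of states, each of which is either beeping or listening. Some states are marked as \emph{leader} states. In each round, a listening node learns whether at least one of its neighbours is beeping, and a beeping node learns nothing. The next state of a node is a function of its state, of what it learned, and of one fresh fair coin flip.

For \emph{cellular automata}, call two points of $\Z^d$ adjacent if their difference lies in a fixed symmetric subset of $\{-1,0,1\}^d\setminus\{0\}$ that contains the unit vectors. The von Neumann and Moore neighbourhoods are examples. A \emph{figure} is a finite set $V\subset\Z^d$ that is connected under adjacency. Its elements are called cells, and distances are measured inside the figure. The next state of a cell is a function of its own state and of the states of the adjacent cells, listed by their offsets. Points outside the figure are permanently blank. A cell may \emph{resign} or be \emph{elected}, and both decisions are final.

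We describe the ratchet in an intermediate model. A \emph{set automaton} over a finite alphabet $\Sigma$ has finitely many states. Each node $v$ is given an infinite input sequence $s_v$ over $\Sigma$. In step $t$, the next state of $v$ is a function of its own state, of the \emph{set} of states present in $N[v]$, and of the letter $s_v[t]$.

An integer-valued function on $V$ is \emph{smooth} if it changes by at most $1$ along every edge. If the nodes store a smooth function modulo $3$, then each node can work out the exact difference between its own value and that of any neighbour.

\subsection{Example: A tiny protocol that takes quadratic time}

The following simplification of the protocol in~\cite{VZ} illustrates the difficulty, and is not used in our proofs. Every node starts as a candidate with counter $0$. A node that sees a larger counter increments its own and resigns. A candidate that sees no larger counter increments its own with probability $1/2$. The counters stay smooth, so they can be stored modulo $3$.

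Suppose that two candidates remain, at distance $D$. Each one feels the other's counter with a delay of about $D$ steps, so it resigns only when it trails by about $D/2$. The difference between their counters is an unbiased random walk, which takes about $D^2$ steps to get that far. The first difference between the two sequences of coin flips would have been enough to choose a winner, but later flips wash it out.

\section{Comparing sequences via a ratchet}\label{sec:ratchet}

Both theorems rest on the following lemma. It says that finite automata can compare their input sequences lexicographically, with a delay that is linear in the distance between them.

\begin{lemma}[Ratchet]\label{lem:ratchet}
For every finite ordered alphabet $\Sigma$ there is a set automaton in which all nodes start as \emph{candidates}, a node that resigns never becomes a candidate again, and the following hold on every network and for all input sequences.
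\begin{enumerate}
\item[(a)] A node whose sequence is lexicographically largest never resigns.
\item[(b)] If $u$ and $v$ are both candidates at time $t$, then $s_u[i]=s_v[i]$ for all $i\le t-10\dist(u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Overview of construction.}
Each node holds a word, called its position, which can only increase in lexicographic order. Candidates spell out their own sequences, and the other nodes chase the largest position that they see. We first describe the process with unbounded memory, and then show that a finite automaton can run it.

\heading{Positions and moves.}
Add to $\Sigma$ a letter $\top$ that is larger than all the others. A \emph{position} is a finite word over $\Sigma$, optionally followed by one $\top$. Positions are ordered lexicographically, with a proper prefix of a word being smaller than the word. We often use the following property of this order:
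\begin{equation}\label{eq:interval}
\text{if $p\le x\le q$, and $p$ and $q$ both begin with a word $a$, then $x$ begins with $a$.}
\end{equation}

Given positions $p<q$, write $p=a\alpha$ and $q=a\beta$, where $a$ is their longest common prefix. Then $\beta$ is nonempty, and either $\alpha$ is empty or the first letters satisfy $\alpha_1<\beta_1$. Define $\step(p,q)$ as follows.
\begin{itemize}
\item \emph{Advance.} If $|\alpha|\le3$, then $\step(p,q)=a\beta_1$.
\item \emph{Retreat.} If $|\alpha|\ge4$, then $\step(p,q)$ is obtained from $p$ by deleting its last three letters and appending $\top$.
\end{itemize}
For example, repeated steps towards $01$ lead from $001101$ to $001\top$ and then to $01$.

In both cases $\step(p,q)$ is a position, and
\begin{equation}\label{eq:between}
p<\step(p,q)\le q .
\end{equation}
For an advance, this holds because $a\beta_1$ exceeds $p$ and is a prefix of $q$. In a retreat, the first of the three deleted letters belongs to $\Sigma$ and is replaced by $\top$, so the position increases. The result still begins with $a\alpha_1$, so it is smaller than $q$.

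The letter $\top$ is what makes the process a ratchet. The position $x\top$ is larger than every other position that begins with $x$. So a node that abandons the branch $x$ can never be drawn back into it. Instead, it pulls out the neighbours that are still there.

\heading{The process.}
At time $0$, every node is a candidate and its position is the empty word. In step $t$, a node $v$ with position $p$ finds the largest position $r$ in $N[v]$, and then acts as follows.
\begin{enumerate}
\item If $r>p$, it moves to $\step(p,r)$, and resigns if it has not already done so.
\item If $r=p$ and $v$ is a candidate, it appends $s_v[t]$ to $p$.
\item Otherwise it does nothing.
\end{enumerate}
Write $s_v[1..t]$ for the first $t$ letters of $s_v$. A node $v$ that is a candidate at time $t$ has position $s_v[1..t]$. Every change of position is an increase, and consists of deleting at most three letters and then appending one.

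\heading{Proof of (a).}
Let $s_w$ be a largest sequence. We show by induction on $t$ that, at time $t$, the node $w$ is a candidate and all positions are at most $s_w[1..t]$. This is true at time $0$. Suppose that it holds at time $t$. Then $w$ sees no larger position, so it remains a candidate. A node that follows rule~1 or rule~3 ends at a position that is at most $s_w[1..t]$, by~\eqref{eq:between}. A node $v$ that follows rule~2 ends at $s_v[1..t+1]\le s_w[1..t+1]$. This completes the induction.

\heading{Proof of (b).}
For $p\le q$, with $p=a\alpha$ and $q=a\beta$ as above, define
\[
\lag(p,q)=|\alpha|+2|\beta|=|p|+2|q|-3|a| .
\]
Lemma~\ref{lem:hook} below states that the lag between neighbours never exceeds $12$. If $p<q$ then $|\beta|\ge1$, so neighbours always satisfy
\begin{equation}\label{eq:close}
|\alpha|\le10,\qquad |\beta|\le6,\qquad |\alpha|+|\beta|\le11 .
\end{equation}
Hence, if the position of a node begins with a word $x$, then the position of each neighbour begins with all but the last $10$ letters of $x$. Apply this along a shortest path from $u$ to $v$, starting with $x=s_u[1..t]$. It shows that the position $s_v[1..t]$ of $v$ begins with all but the last $10\dist(u,v)$ letters of $s_u[1..t]$, which is (b).

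\heading{States analysis.}
Regard positions as elements of the free group $F$ on $\Sigma\cup\{\top\}$. By Lemma~\ref{lem:group} below, there is a homomorphism $\phi$ from $F$ to a finite group that is injective on reduced words of length at most $11$. A node with position $p$ stores only $\phi(p)$ and a flag saying whether it is a candidate.

Suppose that the node sees $\phi(q)$ at a neighbour. Write $p=a\alpha$ and $q=a\beta$ with $a$ as long as possible, whichever of $p$ and $q$ is larger. Then
\[
\phi(p)^{-1}\phi(q)=\phi(\alpha^{-1}\beta).
\]
The word $\alpha^{-1}\beta$ is reduced, because $\alpha$ and $\beta$ do not begin with the same letter. By~\eqref{eq:close} it has length at most $11$, so the node can recover it from a fixed table. Its inverse letters give $\alpha$, and its other letters give $\beta$.

The node does this for every state that it sees. All the words $\alpha$ that it obtains are suffixes of $p$. Let $\alpha^*$ be the longest, and write $p=a^*\alpha^*$. Every position in $N[v]$ then consists of $a^*$ followed by a word that the node knows. So the node can determine the largest position $r$, decide which rule applies, and identify all the letters that the rule deletes or appends. It updates $\phi(p)$ by multiplying on the right by the inverses of the images of the deleted letters, last letter first, and then by the image of the appended letter. By induction on time, this finite automaton stores exactly the images of the positions in the unbounded process.
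\end{proof}

\subsection{Hook analysis}

The next lemma keeps neighbours from drifting apart, although no node ever waits for another. The intuition is that a retreat shortens a word by two letters, while a word can grow by only one letter per step. This pays for the weights in the definition of lag, and leaves some slack for the moment when one node overtakes another.

\begin{lemma}[Hook]\label{lem:hook}
In the process above, if two neighbours have positions $p\le q$ at the same time, then $\lag(p,q)\le12$.
\end{lemma}

\begin{proof}
We use induction on time. Initially every lag is $0$. Suppose that two neighbours have positions $p\le q$ with $\lag(p,q)\le12$, and let $p'$ and $q'$ be their positions one step later. Then $p\le p'$, $q\le q'$ and $|q'|\le|q|+1$.

If $p=q$, let $x$ be $p$ without its last three letters, or the empty word if $|p|<3$. Each of $p'$ and $q'$ consists of $x$ and at most four more letters. So the new lag is at most $4+2\cdot4=12$.

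From now on assume that $p<q$, and write $p=a\alpha$ and $q=a\beta$ as before. Then $1\le|\beta|\le6$. The first node follows rule~1, so $p'=\step(p,r)$ for some $r\ge q$. Let $b$ be the longest common prefix of $p$ and $r$. By~\eqref{eq:interval}, $q$ begins with $b$, so $b$ is a prefix of $a$. If the first node retreats, then $|p'|=|p|-2$. If it advances, then $p'=bc$ for a letter $c$, where $bc$ is a prefix of $r$ but not of $p$. There are three cases.

\heading{Case 1: $q'<p'$.}
The word $p'$ consists of a prefix $x$ of $p$ with $|x|\ge|p|-3$, followed by one letter. Since $p<q'<p'$, property~\eqref{eq:interval} shows that $q'$ begins with $x$. The number of letters of $q'$ after $x$ is at most
\[
(|q|+1)-(|p|-3)=|\beta|-|\alpha|+4\le10 .
\]
Therefore $\lag(q',p')\le10+2=12$.

\heading{Case 2: $p'\le q'$, and $q'$ begins with $a\beta_1$.}
Since $p\le p'\le q'$, the word $p'$ begins with $a$. If the first node retreats, then
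\[
\lag(p',q')\le(|p|-2)+2(|q|+1)-3|a|=\lag(p,q).
\]
If it advances, then $b$ is the longest common prefix of $p$ and $p'$. Both begin with $a$, so $b=a$. Now $r\ge q$ gives $c\ge\beta_1$, and $p'\le q'$ gives $c\le\beta_1$. So $p'=a\beta_1$ is a prefix of $q'$, and
\[
\lag(p',q')=2(|q'|-|a|-1)\le2|\beta|\le12 .
\]

\heading{Case 3: $p'\le q'$, and $q'$ does not begin with $a\beta_1$.}
The second node has deleted the letter $\beta_1$. So $q'$ consists of a prefix $y$ of $a$ followed by one letter, where $|y|\ge|q|-3\ge|a|-2$. Both $p$ and $q'$ begin with $y$, and hence so does $p'$. Therefore
\[
\lag(p',q')\le(|p'|-|y|)+2\le|p'|-|a|+4 .
\]
If the first node retreats, the right-hand side equals $|\alpha|+2\le\lag(p,q)$. If it advances, then $|p'|=|b|+1\le|a|+1$, and the right-hand side is at most $5$.
\end{proof}

The last ingredient is a classical fact about free groups~\cite{Schreier}. We include its short proof.

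\begin{lemma}\label{lem:group}
Let $F$ be the free group on a finite set of letters, and let $X$ be the set of reduced words of length at most $11$. There is a homomorphism from $F$ to a finite group that is injective on $X$.
\end{lemma}

\begin{proof}
For each letter $c$, right multiplication by $c$ is a bijection from $\{x\in X: xc\in X\}$ to $\{x\in X: xc^{-1}\in X\}$. Extend it arbitrarily to a permutation of the finite set $X$. These permutations define a right action of $F$ on $X$, and thus a homomorphism to a finite group. Every prefix of a word $x\in X$ lies in $X$, so the action of $x$ takes the empty word to $x$. Hence distinct elements of $X$ act differently.
\end{proof}

\section{Electing leaders in beeping networks via the ratchet}\label{sec:beep}

We now prove the first theorem, by feeding coin flips to the ratchet.

\thmbeep*

\begin{proof}
{\bf Construction.}
Take the set automaton of Lemma~\ref{lem:ratchet} for $\Sigma=\{0,1\}$, and number its states $1,\ldots,Q$. We simulate each of its steps by a frame of $Q$ rounds. The nodes start together and count rounds modulo $Q$, so their frames are aligned.

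In round $j$ of a frame, the nodes whose simulated state is $j$ beep. All the others listen and record whether they heard a beep. At the end of the frame, node $v$ knows which states other than its own occur among its neighbours, so it knows the set of states in $N[v]$. It then performs one step of the set automaton, using its latest coin flip as the input letter. The leader states are those in which the simulated node is a candidate.

\heading{Time and states analysis.}
A node stores a simulated state, a round number modulo $Q$, and a subset of $\{1,\ldots,Q\}$. So the number of states is a constant. By Lemma~\ref{lem:ratchet}, the set of leaders never gains a member, and by part~(a) it is never empty.

If two distinct nodes are leaders after $10D+\ell$ frames, then by part~(b) their input sequences agree in the first $\ell$ letters. The sequences are independent and uniformly random, so
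\[
\Pr[\text{more than one leader after $10D+\ell$ frames}]\le\binom n2\,2^{-\ell}.
\]
For $\ell=\lceil 2\log_2n+\log_2(1/\epsilon)\rceil$ this is at most $\epsilon$. The number of rounds used is $Q(10D+\ell)$. If $n\ge2$ then $D\ge1$, and this is at most $11Q\,(D+\log_2(n/\epsilon))$. If $n=1$ there is nothing to prove.
\end{proof}

\section{Electing leaders in cellular automata via the ratchet}\label{sec:ca}

We turn to the second theorem. There are two new difficulties. The cells have no coins from which to make distinct sequences, and the winner has to find out that it has won.

\thmca*

\begin{proof}
{\bf Overview of construction.}
Each cell generates a sequence that records how a ball around it grows in the direction of each axis. Distinct cells generate distinct sequences, so the ratchet leaves one candidate. Meanwhile, the cells track their distance to the nearest candidate. An epoch number spreads the news of any change, and a countdown runs from the most distant cells towards the candidates. A candidate is elected when a countdown finishes without being interrupted. We describe the automaton with integer variables, and check at the end that their residues suffice.

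\heading{Distinct sequences.}
For a cell $v=(v_1,\ldots,v_d)$, define the vector $M(v,t)$ by
\[
M_i(v,t)=\max\{u_i : u\in V,\ \dist(u,v)\le t\},\qquad 1\le i\le d .
\]
Then $M(v,0)=v$, and $M_i(v,t+1)=\max_{u\in N[v]}M_i(u,t)$. Adjacent cells differ by at most $1$ in each coordinate, so $M_i(v,t+1)\le M_i(v,t)+1$. It follows that each function $M_i(\cdot,t)$ is smooth.

The cells run the automaton of Lemma~\ref{lem:ratchet} over $\Sigma=\{0,1\}^d$, ordered in any fixed way, with inputs
\[
s_v[t]=M(v,t)-M(v,t-1).
\]
The first $t$ letters of $s_v$ sum to $M(v,t)-v$. Hence:
\begin{equation}\label{eq:identify}
\text{if $s_u[1..t]=s_v[1..t]$ and $M(u,t)=M(v,t)$, then $u=v$.}
\end{equation}
For $t\ge D$, the vector $M(v,t)$ depends on neither $v$ nor $t$. So the sequences of distinct cells differ within their first $D$ letters. By Lemma~\ref{lem:ratchet}, there is a cell $w$ that never resigns, and it is the only candidate from time $11D$ on.

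\heading{Distances.}
Let $\delta(v,0)=0$, and let
\[
\delta(v,t+1)=
\begin{cases}
0&\text{if $v$ is a candidate at time $t$,}\\
1+\min_{u\in N[v]}\delta(u,t)&\text{otherwise.}
\end{cases}
\]
A candidate has been a candidate at all earlier times, so it has $\delta=0$.

We claim that $\delta(\cdot,t)$ is smooth for every $t$. If this holds at time $t$, then $\delta(v,t+1)\ge\delta(v,t)$ for all $v$. For adjacent $u$ and $v$ we then get
\[
\delta(u,t+1)\le1+\delta(v,t)\le1+\delta(v,t+1),
\]
which proves the claim by induction.

Smoothness gives $\delta(v,t)\le\dist(v,w)$. Since $w$ is the only candidate from time $11D$ on, induction on $j$ gives $\delta(v,11D+j)\ge\min\{j,\dist(v,w)\}$. Thus $\delta(v,t)=\dist(v,w)$ for all $t\ge12D$.

\heading{Epochs.}
The \emph{data} of a cell are its vector $M$, its value $\delta$ and its candidate flag. (Its position in the ratchet is not part of the data.) Each cell has an epoch $E(v,t)$, initially $0$. In a given step, the epoch of $v$ increases by $1$ if the data of $v$ change in that step, or if $v$ sees a neighbour with a larger epoch. Otherwise it stays the same.

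The function $E(\cdot,t)$ is smooth, because a cell that is behind a neighbour always increments, and no cell increments by more than $1$. It follows that $E(v,t+1)\ge E(u,t)$ for all $u\in N[v]$, and hence that
\begin{equation}\label{eq:spread}
E(v,t+k)\ge E(u,t)\qquad\text{whenever }\dist(u,v)\le k .
\end{equation}
No data change after time $12D$. From then on, each step replaces the epoch of $v$ by the largest epoch in $N[v]$. So from time $13D$ on, all cells have the same epoch, and it never changes.

\heading{Countdown.}
Each cell has a timer with values in $\{0,\ldots,25\}$, initially $0$. The cell is \emph{ready} when its timer is $25$. The timer is reset to $0$ in any step in which the cell's epoch increases. In any other step, a timer below $25$ is incremented if and only if, at the start of the step,
\begin{enumerate}
\item[(i)] all neighbours have the same epoch as the cell, and
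\item[(ii)] all neighbours with a larger value of $\delta$ are ready.
\end{enumerate}
A cell is elected as soon as it is both a candidate and ready.

Lemma~\ref{lem:countdown} below shows that a ready candidate is the only candidate. So no cell other than $w$ is ever elected, and all the others have resigned when $w$ is elected.

\heading{Time and states analysis.}
From time $13D$ on, no timer is reset, condition~(i) always holds, and $\delta=\dist(\cdot,w)\le D$. By downward induction on $j$, every cell at distance $j$ from $w$ is ready by time $13D+25(D-j+1)$. In particular, $w$ is elected by time $38D+25$.

A cell $v$ stores its ratchet state, its timer, an elected flag, and the residues modulo $3$ of $\delta$, of $E$ and of the $d$ numbers $M_i(v,t)-v_i$. It knows the offset $u-v$ of each neighbour $u$, so it can compute $M_i(u,t)-M_i(v,t)$ modulo $3$. By smoothness, it therefore knows the exact differences in $M_i$, $\delta$ and $E$ between itself and each neighbour. The rules above use these variables only through such differences. So the number of states depends only on $d$.
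\end{proof}

The ratchet keeps running after the election. If a motionless final configuration is wanted, the elected cell can broadcast a signal that stops all cells within $D$ further steps.

\subsection{Countdown analysis}

It remains to show that nobody is elected too early. A countdown takes time proportional to the radius of the region for which a candidate is nearest. If the candidate's epoch does not change for that long, then no data change in a ball of twice that radius, for long enough that the ratchet would have eliminated any rival in the ball. But if the ball contains no rival, then the region can only have ended because the figure did.

\begin{lemma}\label{lem:countdown}
If a cell $u$ is a candidate and is ready at time $t$, then it is the only candidate at time $t$.
\end{lemma}

\begin{proof}
Let $e=E(u,t)$. Epochs start at $0$ and increase by at most $1$ per step, so by~\eqref{eq:spread} every cell has epoch $e$ at some time. The data of a cell do not change while its epoch stays the same. Let $\delta^e(v)$ be the value of $\delta$ at $v$ while $v$ has epoch $e$. Call a path \emph{ascending} if $\delta^e$ strictly increases along it. Let $r$ be the largest number of edges in an ascending path that starts at $u$, and put $h=r+1$.

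\heading{A ball around $u$ is quiet.}
Suppose that a cell is ready, with epoch $e$, at some time $\tau$. Its timer has been incremented $25$ times during this epoch. The first of these steps started at a time $\tau'\le\tau-25$. At time $\tau'$, the cell and all its neighbours had epoch $e$, and the neighbours with larger $\delta^e$ were ready.

Apply this observation to each of the $h$ cells of a longest ascending path from $u$, in turn. It shows that the last cell of the path had epoch $e$ at some time $\tau^*\le t-25h$. That cell is within distance $h$ of $u$, so~\eqref{eq:spread} gives $E(u,t-24h)\ge e$. Hence $u$ has epoch $e$ throughout the interval $[t-24h,\,t]$.

Let $B$ be the set of cells within distance $2h$ of $u$, and put $t_1=t-22h$ and $t_2=t-2h$. For $v\in B$ and $\tau\in[t_1,t_2]$, two uses of~\eqref{eq:spread} give
\[
e=E(u,\tau-2h)\le E(v,\tau)\le E(u,\tau+2h)=e .
\]
So the data of every cell in $B$ are constant on $[t_1,t_2]$.

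\heading{The ball contains no rival.}
Let $v\in B$ be a candidate at time $t_1$. Then $u$ and $v$ are both candidates at time $t_2$. Since $t_2-10\dist(u,v)\ge t_2-20h=t_1$, Lemma~\ref{lem:ratchet}(b) gives $s_u[1..t_1]=s_v[1..t_1]$.

For adjacent cells $x,y\in B$ and each coordinate $i$, we have
\[
M_i(x,t_1)=M_i(x,t_1+1)\ge M_i(y,t_1),
\]
and likewise with $x$ and $y$ exchanged. As $B$ is connected, $M(\cdot,t_1)$ is constant on $B$. So $v=u$, by~\eqref{eq:identify}.

\heading{The ball is the whole figure.}
In this paragraph $\delta$ means $\delta(\cdot,t_1)$, which equals $\delta^e$ on $B$. A cell of $B\setminus\{u\}$ is not a candidate at time $t_1$, and its value of $\delta$ does not change in the next step. So it has a neighbour whose value of $\delta$ is smaller by $1$.

Let $v$ be a cell at distance $j\le h$ from $u$. Since $\delta(u)=0$, smoothness gives $\delta(v)\le j$. Starting from $v$, keep moving to a neighbour with smaller $\delta$ for as long as possible. This takes at most $\delta(v)\le j$ moves, so the walk stays within distance $2j$ of $u$, and hence inside $B$. It can therefore stop only at $u$. This shows that $j\le\delta(v)$, so $\delta(v)=j$.

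If some cell were at distance $h$ from $u$, a shortest path to it would be an ascending path with $h=r+1$ edges. That contradicts the choice of $r$. Hence $B=V$, and $u$ is the only candidate at time $t_1$. It is then also the only candidate at time $t$.
\end{proof}

\appendix
\section*{Appendix}

\section{Lower bounds}\label{app:lower}

The following bounds use standard symmetry arguments. They are not needed for the constructions, and are included to justify the claims of optimality.

\begin{proposition}
\leavevmode
\begin{enumerate}
\item[(a)] Run any finite-state beeping protocol on the complete graph with $n$ nodes. At any time $t\le\frac12\log_2n$, the probability that there is exactly one leader is at most $ne^{-(n-1)/\sqrt n}$.
\item[(b)] Run any finite-state beeping protocol on a cycle with $4h$ nodes, so that $D=2h$. At any time $t\le D/4$, the probability that there is exactly one leader is less than $19/20$.
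\item[(c)] Let $d\ge2$. A deterministic cellular automaton that elects exactly one cell on every figure needs at least $D/2$ steps on a straight segment of diameter $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In a complete graph, two nodes in the same state learn the same thing. By induction, two nodes that have had the same coin flips are in the same state. So a unique leader must have a string of $t$ flips that no other node has. For a given node, this has probability $(1-2^{-t})^{n-1}\le e^{-(n-1)/\sqrt n}$. Take a union bound over the nodes.

(b) Let $\eta$ be the probability that the number of leaders is not $1$. Cut the cycle into four arcs of $h$ nodes. By symmetry, each arc contains a leader with the same probability $\pi$, and $\pi\ge(1-\eta)/4$. Since $2t\le h$, the states in two opposite arcs depend on disjoint sets of coin flips. Hence $\eta\ge\pi^2\ge(1-\eta)^2/16$, which forces $\eta>1/20$.

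(c) Take a segment along the first axis, and suppose that its cell $u$ is elected at a time $t<D/2$. One end of the segment is at distance at least $D/2$ from $u$. Add a copy of the segment, shifted by $2$ along the second axis. Then add the cell that lies between that end and its copy. The result is a figure. For $t$ steps, both $u$ and its copy behave as $u$ did in the original segment, so both are elected. This is a contradiction.
\end{proof}

\end{document}
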